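# Tight Space Bounds for Estimating Correlation Clustering Cost in Node-Arrival Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the space needed to estimate the cost of correlation clustering when the stream holds only the $n$ nodes and the edge labels come from a similarity function. For every additive error $\Delta$, we obtain ratio $9+\epsilon$ in two passes and ratio $1.387$ in a constant number of passes, both with $O(n/\sqrt\Delta)$ words. For $\Delta=n^\kappa$ this is $O(n^{1-\kappa/2})$. The previous algorithm, due to Liu, Villalobos and Zhang, has ratio $10$ and uses $41$ passes and $O(n^{1-\kappa/4}\log n)$ words. We also prove that our space bound is optimal up to a constant factor, and that one pass cannot achieve it.

## 1 Introduction

An instance of correlation clustering [BBC04] consists of $n$ nodes, each pair of which is labeled *similar* or *dissimilar*. A partition of the nodes has a *mismatch* on every similar pair that it separates and on every dissimilar pair that it keeps together. We write $\mathsf{OPT}$ for the least possible number of mismatches.

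**Node-Arrival Streams.** Liu, Villalobos and Zhang [LVZ26] introduced the problem of estimating $\mathsf{OPT}$ from a stream of nodes. The label of a pair is available only while both nodes are in memory. They showed that $o(n)$ space suffices if an additive error is allowed. Their multi-pass lower bound covers only additive error zero, which leaves the following question:

> *How much space does a given additive error require, and how few passes and how small a ratio are possible in that space?*

We assume that $n$ is known and that every pass has the same order. A word has $\Theta(\log n)$ bits and holds a node or a number. We ignore the rounding of real numbers to this precision.

**Our Contribution.** Following [LVZ26], a $(c,\Delta)$-approximation is a number between $\mathsf{OPT}$ and $c\cdot\mathsf{OPT}+\Delta$. Let $1\le\Delta\le n^2$.

1. We give two algorithms, each succeeding with probability $0.99$.
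   - *Two passes:* a $(9+\epsilon,\Delta)$-approximation in $O(\epsilon^{-5}n/\sqrt\Delta)$ words (Theorem 2.8).
   - *Constantly many passes:* a $(1.387,\Delta)$-approximation in $O(n/\sqrt\Delta)$ words (Theorem 3.7). More generally, every ratio above the integrality gap of the cluster LP is achievable.
2. We give two lower bounds, valid for every ratio and all $\Delta\le n^2/36$.
   - *The space is optimal:* $O(1)$ passes require $\Omega(n/\sqrt\Delta)$ words (Theorem 4.1).
   - *The second pass is needed:* one pass requires $\Omega(\min\{n,n^2/\Delta\})$ words (Theorem 4.2).

We do not claim that the ratios are optimal. The hidden constants of the second algorithm are very large.

**A Comparison with [LVZ26].** For additive error $n^\kappa$, the bounds are as follows.

| | Range of $\kappa$ | Ratio | Passes | Words |
|---|---|---|---|---|
| [LVZ26] | $(0,1]$ | $10$ | $41$ | $O(n^{1-\kappa/4}\log n)$ |
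| Theorem 2.8 | $(0,2]$ | $9+\epsilon$ | $2$ | $O(n^{1-\kappa/2})$ |
| Theorem 3.7 | $(0,2]$ | $1.387$ | $O(1)$ | $O(n^{1-\kappa/2})$ |
| Theorem 4.1 | $(0,2)$ | any | $O(1)$ | $\Omega(n^{1-\kappa/2})$ |

The constants in the first row come from the proof of their main theorem, and we know of no later improvement. We reuse two of their ideas: a stored reference sample that splits the nodes into two parts, and a heavy/light split for counting mismatches.

**Other Related Work.** Assadi, Shah and Wang [ASW23] obtain an $(O(1),\delta n^2)$-approximation with $\mathrm{polylog}(n)/\delta^5$ words in edge streams, and their algorithm carries over to node streams [LVZ26]. Our bound for this error is $O(\delta^{-1/2})$. Degree statistics in node-arrival streams, including two-pass samplers, are studied in [LZ26, Z26].

The cluster LP is due to Cao et al. [CCL+24]. It can be used to find a clustering in $\tilde O(n)$ time [CCL+25], which takes at least linear space. The best polynomial-time ratio we know of is $1.3865+\epsilon$ [GS26], and Theorem 3.7 matches it. Node sampling for the agreement objective appears in [BDV18]. Bounds on $\mathsf{OPT}$ by the unweighted number of bad triangles appear in [LFK26].

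## 2 The Two-Pass Algorithm

**The Pivot Algorithm.** Let $G=(V,E)$ be the graph of similar pairs. The neighborhood $N[v]$ and the degree $d_v=|N[v]|$ always include $v$ itself. `Pivot` [ACN08] repeatedly picks a random remaining node and removes its remaining neighborhood as a cluster. Its analysis rests on the following notion.

**Definition 2.1 (bad triangle).** A bad triangle is a set of three nodes spanning exactly two edges. Its *center* is the node on both edges. Let $b_v$ be the number of bad triangles with center $v$, and put
$$b(G)=\sum_v b_v,\qquad \Phi(G)=\sum_v \frac{b_v}{d_v}.$$

Every clustering has a mismatch inside every bad triangle. Table 1 lists further notation.

*Table 1: Notation.*

| Notation | Meaning |
|---|---|
| $e(C)$, $\bar e(C)$ | numbers of similar and dissimilar pairs inside $C$ |
| $s$, $\tau$ | $s=\lceil n/\sqrt\Delta\rceil$ and $\tau=n/s\le\sqrt\Delta$ |
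| $s$-sample | a sequence of $s$ independent uniform nodes |
| $y(C)$, $x_+$ | $\sum_{v\in C}y_v$ and $\max\{x,0\}$ |

**High-Level Ideas.** We run `Pivot` using only the nodes of an $s$-sample as pivots. The resulting mismatches can be recognized as the nodes arrive. On the unclustered part, [LVZ26] continues to simulate `Pivot`, storing whole neighborhoods and making many passes. We never cluster this part. Instead we show that $\Phi$ approximates its optimal cost, and we estimate $\Phi$ by testing two random neighbors of a random node. The variance of this test is governed by the number of surviving bad triangles, which the `Pivot` steps have already made small.

**Approximating the Cost by $\Phi$.** The following inequality is independent of the streaming model.

**Lemma 2.2.** Every graph satisfies $\frac12\Phi(G)\le\mathsf{OPT}(G)\le\frac92\Phi(G)$.

*Proof.* Fix an optimal clustering. A node $v$ in a cluster $C$ has $d_v>|C|/2$, since otherwise isolating $v$ would lower the cost. Give each bad triangle with center $v$ weight $1/d_v$. Charge this weight to one of its cut edges if it has one, and otherwise to its dissimilar pair. A cut edge receives at most $1$ from the triangles centered at each endpoint. A dissimilar pair inside $C$ receives at most $\sum_{v\in C}1/d_v\le2$. Hence $\Phi\le2\,\mathsf{OPT}$.

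For the other inequality, let $\mu(C)=\min\{e(C),\bar e(C)\}$ and
$$\gamma(C)=\frac32|C|-\frac{3\bar e(C)+\mu(C)}{|C|}.$$
Starting from $U=V$, repeatedly remove a nonempty $C\subseteq U$ that maximizes $\gamma$. Make $C$ one cluster or all singletons, whichever is cheaper. This round costs $\partial(C)+\mu(C)$, where $\partial(C)$ counts the edges from $C$ to $U\setminus C$.

For $v\in C$, let $T_v=N[v]\cap U$ and $t_v=|T_v|$, taken just before $C$ is removed. We have $\sum_{v\in C}t_v=\partial(C)+|C|^2-2\bar e(C)$ and $\gamma(C)\ge\gamma(T_v)$. Thus
$$\frac32\partial(C)+\mu(C)=\sum_{v\in C}\Big(\frac32t_v-\gamma(C)\Big)\le\sum_{v\in C}\frac{3\bar e(T_v)+\mu(T_v)}{t_v}.$$
Over all rounds, $\sum_C\partial(C)=\sum_v(d_v-t_v)$. Therefore
$$\mathsf{OPT}\le\sum_v\Big(\frac{3\bar e(T_v)+\mu(T_v)}{t_v}-\frac{d_v-t_v}2\Big).\tag{1}$$

Fix $v$, and put $\beta=\bar e(T_v)/t_v^2\in[0,\frac12]$ and $r=d_v/t_v\ge1$. We claim that
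$$\min\{4\beta,\,2\beta+\tfrac12\}+\tfrac12\le\frac r2+\frac{9\beta}{2r}.$$
By piecewise linearity in $\beta$, it suffices to check $\beta=0,\frac14,\frac12$, where the left side is $\frac12,\frac32,2$. The right side is at least $\max\{\frac12,3\sqrt\beta\}$, so the claim holds.

Since $\mu(T_v)\le t_v^2\min\{\beta,\frac12-\beta\}$, the claim bounds the term of $v$ in (1) by $\frac{9\beta t_v}{2r}=\frac{9\bar e(T_v)}{2d_v}\le\frac{9b_v}{2d_v}$. ∎

**Node Partition.** Let $R=(p_1,\dots,p_s)$ be an $s$-sample and let $U_0=V$. At step $j$, if $p_j\in U_{j-1}$, then $p_j$ is a *pivot*, and we remove the cluster $N[p_j]\cap U_{j-1}$ to obtain $U_j$. Otherwise $U_j=U_{j-1}$.

Put $B=U_s$ and $A=V\setminus B$. Let $F$ consist of the mismatches inside $A$ and all edges between $A$ and $B$. Let $d_v^B=|N[v]\cap B|$ for $v\in B$, and $d_v^B=0$ for $v\in A$.

An entry of $R$ is a pivot exactly when it is similar to no earlier pivot. A node joins the first pivot similar to it, and lies in $B$ if there is none. So once $R$ is stored, testing membership in $B$ or $F$ takes no pass.

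The next lemma adapts the triangle counting of [ACN08]. Stopping `Pivot` early was also used in [BGK13].

**Lemma 2.3.** Over the choice of $R$:

- (a) $\mathbf E\big[|F|+3\,\mathsf{OPT}(G[B])\big]\le3\,\mathsf{OPT}$.
- (b) $\mathbf E[b(G[B])]\le\tau\,\mathsf{OPT}$.
- (c) $\mathbf E[d_v^B]\le\tau$ for every $v$.

*Proof.* The pairs that enter $F$ at step $j$ are exactly those forming a bad triangle of $G[U_{j-1}]$ with $p_j$. Hence
$$\mathbf E|F|=\frac3n\sum_{j=1}^s\mathbf E[b(G[U_{j-1}])].\tag{2}$$
Each such pair loses an endpoint at step $j$.

Let $F^*$ be the mismatch set of an optimal clustering. Every bad triangle contains a pair of $F^*$. So, given $U_{j-1}$, the number of pairs of $F^*$ inside the remaining set drops by at least $b(G[U_{j-1}])/n$ in expectation. By (2), the expected total drop is at least $\mathbf E|F|/3$. At least $\mathsf{OPT}(G[B])$ pairs of $F^*$ remain at the end, which proves (a).

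By (2) and $B\subseteq U_{j-1}$, we have $\mathbf E|F|\ge3\,\mathbf E[b(G[B])]/\tau$. So (a) implies (b).

Finally, $v$ is removed at step $j$ with probability $\frac1n\mathbf E\big[\mathbf 1[v\in U_{j-1}]\,|N[v]\cap U_{j-1}|\big]\ge\frac1n\mathbf E[d_v^B]$. These $s$ events are disjoint, which proves (c). ∎

**The Main Algorithm.** Both of our algorithms sample from the following weighted family.

**Definition 2.4 (anchor).** An anchor $a$ is either a pair in $F$, with weight $w_a=1$, or a bad triangle of $G[B]$ with center $v$, with weight $w_a=1/d_v^B$.

Two subroutines *emit* a sequence of anchors, each with a nonnegative *mass*. The sequence is not stored. Each subroutine takes two passes and $O(s)$ words, and needs $R$ only in its second pass. A *run* executes both. We write $X_A$ and $X_B$ for their total masses, and $X=X_A+X_B$.

> **Algorithm 1: `TwoPass`**
> 1. Set $\eta=\epsilon/20$, $k=\lceil12/\eta\rceil$ and $t=\lceil(6300k/\eta)^2\rceil$.
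> 2. In Pass 1, draw $k$ independent copies of $R$.
> 3. In Passes 1 and 2, perform $t$ independent runs for each copy, and average $X_A+\frac92X_B$ over them.
> 4. Let $\hat\Gamma$ be the least of the $k$ averages. Return $(\hat\Gamma+\eta\Delta)/(1-\eta)$.

The guarantees of the subroutines are proved in Sections 2.1 and 2.2.

**Lemma 2.5.** Given $R$, `Emit-A` puts expected mass $1$ on each pair of $F$, and $\mathbf{Var}[X_A]\le2|F|^2+\tau^2|F|$.

**Lemma 2.6.** Given $R$, `Emit-B` puts expected mass $w_a$ on each bad triangle $a$ of $G[B]$, and $\mathbf{Var}[X_B]\le\tau\,b(G[B])$.

Together they give an error bound that we use twice.

**Lemma 2.7.** Suppose a run yields a random number $Y$ with $|Y|\le MX$. Let $\bar Y$ be the average of $t$ copies that are independent given $R$. Then
$$\mathbf E\big|\bar Y-\mathbf E[Y\mid R]\big|\le7M(\mathsf{OPT}+\Delta)/\sqrt t.$$

*Proof.* By Lemmas 2.5 and 2.6 and the triangle inequality in $L^2$,
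$$\sqrt{\mathbf E[X^2\mid R]}\le2|F|+\tau^2+\Phi(G[B])+\sqrt{\tau\,b(G[B])}.$$
By Lemmas 2.2 and 2.3 and Jensen's inequality, the right side has expectation at most $6\,\mathsf{OPT}+\tau^2+\tau\sqrt{\mathsf{OPT}}\le7(\mathsf{OPT}+\Delta)$. Given $R$, the standard deviation of $\bar Y$ is at most $M\sqrt{\mathbf E[X^2\mid R]/t}$. ∎

**Theorem 2.8 (Main theorem, two passes).** For all $\epsilon\in(0,1]$ and $1\le\Delta\le n^2$, Algorithm 1 returns a $(9+\epsilon,\Delta)$-approximation with probability at least $0.99$. It takes two passes and $O(\epsilon^{-5}n/\sqrt\Delta)$ words.

*Proof.* Given $R$, the mean of $X_A+\frac92X_B$ is $\Gamma_R=|F|+\frac92\Phi(G[B])$. By Lemma 2.2,
$$\mathsf{OPT}\le|F|+\mathsf{OPT}(G[B])\le\Gamma_R\le|F|+9\,\mathsf{OPT}(G[B]).$$
So $\mathbf E[\Gamma_R]\le9\,\mathsf{OPT}$ by Lemma 2.3(a). By Markov's inequality, all $k$ values $\Gamma_R$ exceed $9(1+\eta)\mathsf{OPT}$ with probability at most $(1+\eta)^{-k}<0.005$.

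Apply Lemma 2.7 with $M=\frac92$, followed by Markov's inequality and a union bound. With probability at least $0.995$, every average is within $\eta(\mathsf{OPT}+\Delta)$ of its $\Gamma_R$. Hence, with probability at least $0.99$,
$$(1-\eta)\mathsf{OPT}-\eta\Delta\le\hat\Gamma\le(9+10\eta)\mathsf{OPT}+\eta\Delta.$$
The output then lies in $[\mathsf{OPT},(9+\epsilon)\mathsf{OPT}+\Delta]$. The space is $O(kts)$. ∎

### 2.1 Description of Algorithm 2 `Emit-A`

This is a variant of `Est-EA` from [LVZ26]. Drawing both samples at the start saves a pass. The estimator is unbiased for every heavy/light labeling, which saves the logarithmic factor.

> **Algorithm 2: `Emit-A`**
> 1. In Pass 1, draw independent $s$-samples $S_1$ and $S_2$. Define $h(v)=1$ ($v$ is *heavy*) if $v$ forms a pair of $F$ with an entry of $S_1$, and $h(v)=0$ otherwise.
> 2. In Pass 2, for each arriving $v$ and each entry $u$ of $S_2$ with $\{u,v\}\in F$, emit $\{u,v\}$ with mass $\frac\tau2\big(h(v)+1-h(u)\big)$.

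**Proof of Lemma 2.5.** Each node occurs $1/\tau$ times in $S_2$ in expectation. Given $S_1$, a pair $\{u,v\}\in F$ therefore has expected mass
$$\tfrac12\big(h(v)+1-h(u)\big)+\tfrac12\big(h(u)+1-h(v)\big)=1.$$

Let $f_u$ count the pairs of $F$ at $u$, and let $f'_u$ count those whose other endpoint is heavy. An entry $u$ of $S_2$ contributes $\frac\tau2(f'_u+(1-h(u))f_u)$. The entries are independent, so
$$\mathbf{Var}[X_A\mid S_1]\le\frac\tau2\sum_u\big((f'_u)^2+(1-h(u))f_u^2\big).$$
We have $(f'_u)^2\le f_u\sum_vh(v)$ and $\mathbf E[h(v)]\le f_v/\tau$. Thus $\mathbf E\sum_u(f'_u)^2\le4|F|^2/\tau$. Also, $\mathbf E[1-h(u)]f_u^2\le e^{-f_u/\tau}f_u^2\le\tau f_u$, which sums to $2\tau|F|$. The conditional mean of $X_A$ does not depend on $S_1$, so averaging over $S_1$ gives the variance bound. ∎

### 2.2 Description of Algorithm 3 `Emit-B`

This subroutine uses wedge sampling, as in the estimation of clustering coefficients [SW05].

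> **Algorithm 3: `Emit-B`**
> 1. In Pass 1, draw an $s$-sample.
> 2. In Pass 2, for each entry $v\in B$, compute $d_v^B$ and reservoir-sample two independent uniform nodes $u,u'\in N[v]\cap B$.
> 3. If $u$ and $u'$ are dissimilar, emit $\{u,v,u'\}$ with mass $\tau d_v^B/2$.

**Proof of Lemma 2.6.** One entry emits a given bad triangle with center $v$ with probability $2/(n(d_v^B)^2)$. Multiplying by $s$ and by the mass gives $1/d_v^B$. Each entry emits at most one triangle, so the second moment of its contribution is $b(G[B])\tau^2/(2n)$. Summing over the $s$ independent entries proves the lemma. ∎

## 3 The Multi-Pass Algorithm

**The Cluster LP.** Let $W_{uv}=1$ for similar pairs and $W_{uv}=-1$ for dissimilar pairs. Put $g(C)=e(C)-\bar e(C)$, and $W(C,D)=\sum_{u\in C,v\in D}W_{uv}$ for disjoint sets $C,D$. The cluster LP [CCL+24] has a variable for each nonempty node set:
$$\mathsf{LP}(G)=\min\Big\{|E|-\sum_Cz_Cg(C)\ :\ z\ge0,\ \sum_{C\ni v}z_C=1\text{ for all }v\Big\}.$$

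**Theorem 3.1 (García-Soriano and Schohn [GS26]).** Every graph satisfies $\mathsf{LP}(G)\le\mathsf{OPT}(G)\le\rho\,\mathsf{LP}(G)$ with $\rho=1.3865$.

We use this as a black box. Any other valid $\rho$ can be substituted, such as the earlier $1.485$ of [CCL+24].

We also need three elementary facts.

- **(P1)** The numbers $x_{uv}=1-\sum_{C\ni u,v}z_C=\frac12\sum_Cz_C|\mathbf 1_C(u)-\mathbf 1_C(v)|$ obey the triangle inequality. The objective equals $\sum_{uv\in E}x_{uv}+\sum_{uv\notin E}(1-x_{uv})$.
- **(P2)** Intersecting all sets with $S$ preserves $x$ on $S$. So $\mathsf{LP}$ is monotone under induced subgraphs. If $S$ keeps each node independently with probability $q$, then $\mathbf E[\mathsf{LP}(G[S])]\le q^2\mathsf{LP}(G)$. The same holds for $\mathsf{OPT}$.
- **(P3)** If $z$ is optimal and $z_C>0$, then $W(C',C\setminus C')\ge0$ for all $C'\subseteq C$, since otherwise splitting $C$ would improve $z$. In particular, $|N[v]\cap C|>|C|/2$ for all $v\in C$.

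**High-Level Ideas.** We group the nodes by degree and sample each group down to a graph of constant degree. The main step shows that sampling preserves the rescaled LP value up to a small fraction of $\mathsf{OPT}$, even when $\mathsf{OPT}$ is far below the number of edges. In a graph of constant degree, the LP value is nearly a sum of local terms, which vanish away from bad triangles. We assign each term to a nearby anchor. It then suffices to draw constantly many anchors and explore the sampled graph around each.

**Node Partition by Degree.** Fix a small constant $\eta>0$ and draw $\theta$ uniformly from $[0,1)$. The *level* of $v$ is $\lfloor\eta\ln d_v+\theta\rfloor$. Let $G_i$ be the graph induced by level $i$, and let $E_\times$ be the set of edges between different levels. With $\hat d_i=e^{(i+1-\theta)/\eta}$ and $\delta=e^{-1/\eta}/2$, every node of level $i$ satisfies $2\delta\hat d_i\le d_v\le\hat d_i$.

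**Lemma 3.2.** For a fixed set $C$, the expected number of edges of $E_\times$ inside $C$ is at most $\eta\sum_{v\in C}|N[v]\triangle C|$.

*Proof.* An edge $uv$ lies in $E_\times$ with probability at most $\eta\big|\ln\frac{d_u}{|C|}\big|+\eta\big|\ln\frac{d_v}{|C|}\big|$. A node $v$ has at most $\min\{d_v,|C|\}$ edges inside $C$. Finally,
$$\min\{d_v,|C|\}\,\big|\ln(d_v/|C|)\big|\le\big|d_v-|C|\big|\le|N[v]\triangle C|.\qquad∎$$

**The Main Algorithm.** The next two lemmas are proved in Sections 3.1 and 3.2.

**Lemma 3.3.** For all $\delta,\eta\in(0,1)$ there is $K\ge1$ with the following property. Let $J$ be a graph with degrees at most $d$, where $d>K$, and with $n_0$ nodes of degree below $\delta d$. Let $S$ keep each node independently with probability $q=K/d$. Obtain $H$ from $J[S]$ by deleting all nodes whose degree in $J[S]$ exceeds $2K$. Then
$$\mathsf{LP}(J)-\eta\big(\mathsf{OPT}(J)+\delta dn_0\big)\le q^{-2}\,\mathbf E[\mathsf{LP}(H)]\le\mathsf{LP}(J).$$

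**Lemma 3.4.** For all $K,\eta$ there are constants $r\ge2$ and $M_0$, and a rule giving a number $\lambda_H(v)$ to each node of any graph $H$ with degrees at most $2K$, such that:

- $\lambda_H(v)$ depends only on the ball of radius $r$ around $v$;
- $|\lambda_H(v)|\le M_0$, and $\lambda_H(v)=0$ if $v$ lies in no bad triangle;
- $|\sum_v\lambda_H(v)-\mathsf{LP}(H)|\le\eta\,\mathsf{OPT}(H)$.

Let $q_i=\min\{1,K/\hat d_i\}$. Let $S^{(i)}$ and $H_i$ be the sample and graph of Lemma 3.3 for $J=G_i$ and $d=\hat d_i$. If $q_i=1$, the sample is the whole level and $H_i=G_i$. These graphs are never stored in full. Define
$$\Psi=\sum_iq_i^{-2}\,\mathbf E_{S^{(i)}}\Big[\sum_v\lambda_{H_i}(v)\Big],$$
which depends only on $G$ and $\theta$. Two subroutines, described in Section 3.3, have the following guarantees.

**Lemma 3.5.** Given $R$, $\theta$ and an anchor $a$, `Score` returns a random number $\omega(a)$ with $|\omega(a)|\le M=O_\eta(1)$. It takes $O_\eta(1)$ passes and $O_\eta(1)$ additional words in expectation. Moreover, $\sum_aw_a\mathbf E[\omega(a)]=|F\cap E_\times|+\Psi$.

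**Lemma 3.6.** Given $R$ and $\theta$, `Est-Cross` returns an unbiased estimate of the number of edges of $E_\times$ inside $B$, in three passes and $O(s)$ words. Its conditional variance, averaged over $R$, is at most $\Delta|E_\times|$.

> **Algorithm 4: `MultiPass`**
> 1. Draw $R$ and $\theta$ independently. Set $t=\lceil(7M+1)^2/\eta^2\rceil$ and $\eta'=3600\eta$.
> 2. Perform $t$ independent runs of `Emit-A` and `Emit-B` in parallel. In each run, record $X$ and reservoir-sample one emitted anchor $a$ with probability proportional to its mass.
> 3. For all runs in parallel, compute $Y=X\omega(a)$. Put $Y=0$ if $X=0$.
> 4. Let $\hat\Lambda$ be the average of the $Y$'s plus the average of $t$ parallel, independent calls to `Est-Cross`.
> 5. Return $\rho(\hat\Lambda+\eta'\Delta)/(1-\rho\eta')$.

**Theorem 3.7 (Main theorem, constantly many passes).** For all $\epsilon>0$ and $1\le\Delta\le n^2$, a $(\rho+\epsilon,\Delta)$-approximation can be computed with probability at least $0.99$ in $O_\epsilon(1)$ passes and $O_\epsilon(n/\sqrt\Delta)$ words. In particular, ratio $1.387$ is achievable.

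*Proof.* Put
$$\Lambda=|E_\times|+\sum_i\mathsf{LP}(G_i),\qquad\Lambda^+=|E_\times|+\sum_i\mathsf{OPT}(G_i).$$
Then $\Lambda\le\Lambda^+$ and $\mathsf{OPT}\le\Lambda^+\le\rho\Lambda$. Split the clusters of an optimal clustering by level. Lemma 3.2 gives $\mathbf E[\Lambda^+-\mathsf{OPT}]\le2\eta\,\mathsf{OPT}$, and so $\mathbf E[\Lambda^+]\le3\,\mathsf{OPT}$.

The difference $\hat\Lambda-\Lambda$ has four sources.

1. *Missed edges.* Every edge lies in $F$, inside $B$, or inside a pivot's cluster. Edges of $E_\times$ of the last kind are not counted. By Lemmas 3.2 and 2.3(a), their expected number is at most $2\eta\,\mathbf E|F|\le6\eta\,\mathsf{OPT}$.
2. *Node sampling.* A node of degree below $\delta\hat d_i$ in $G_i$ has at least $\delta\hat d_i$ edges in $E_\times$. So the errors of Lemma 3.3 sum to at most $\eta(\sum_i\mathsf{OPT}(G_i)+2|E_\times|)\le2\eta\Lambda^+$.
3. *The local rule.* By Lemma 3.4 and (P2), this error is at most $\eta\sum_iq_i^{-2}\mathbf E[\mathsf{OPT}(H_i)]\le\eta\Lambda^+$.
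4. *Averaging.* We have $\mathbf E[Y\mid R,\theta]=\sum_aw_a\mathbf E[\omega(a)]$. By Lemmas 2.7 and 3.6, the expected total deviation of the two averages from their conditional means is at most $\big(7M(\mathsf{OPT}+\Delta)+\sqrt{3\Delta\,\mathsf{OPT}}\big)/\sqrt t\le\eta(\mathsf{OPT}+\Delta)$.

Adding these bounds gives
$$\mathbf E\big[|\hat\Lambda-\Lambda|+(\Lambda^+-\mathsf{OPT})\big]\le18\eta(\mathsf{OPT}+\Delta).$$
By Markov's inequality, with probability at least $0.995$,
$$\mathsf{OPT}/\rho-\eta'(\mathsf{OPT}+\Delta)\le\hat\Lambda\le\mathsf{OPT}+\eta'(\mathsf{OPT}+\Delta).$$
For $\eta$ small enough in terms of $\epsilon$, the output is then a $(\rho+\epsilon,\Delta)$-approximation.

The expected space is $O_\eta(s)$. Aborting at $200$ times this bound adds at most $0.005$ to the failure probability. ∎

### 3.1 Sampling the Cluster LP

An error proportional to the number of edges would be too large, so we first contract the near-cliques. Call a nonempty set $Q$ a *core* if $|N[v]\triangle Q|\le|Q|/10$ for all $v\in Q$. Cores play the role of the atoms in preclustering [CLLN23].

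**Lemma 3.8.** Let $z$ be optimal, let $z_C>0$, and suppose $C$ meets a core $Q$. Then $Q\subseteq C$ and $|C\setminus Q|\le|Q|/5$. Each node of $C\setminus Q$ has at least $2|Q|/5$ neighbors in $Q$.

*Proof.* Let $\xi=\sum_{\{u,v\}\subseteq Q}x_{uv}$. Pick a uniform $p\in Q$. Add $Q$ to every set containing $p$, and remove $Q$ from every other set. The new solution is feasible. It has $x=0$ inside $Q$, and it replaces $x_{vu}$ by $x_{pu}$ for $v\in Q$ and $u\notin Q$.

Two nodes of $Q$ have neighborhoods differing in at most $|Q|/5$ nodes. By (P1), the expected change in cost on pairs leaving $Q$ is
$$\frac1{|Q|}\sum_{\{p,v\}\subseteq Q}\ \sum_{u\notin Q}(W_{vu}-W_{pu})(x_{pu}-x_{vu})\le\frac1{|Q|}\sum_{\{p,v\}\subseteq Q}\frac{2|Q|}5x_{pv}=\frac25\xi.$$
Inside $Q$, the change is $-\xi+2\xi^-$, where $\xi^-$ sums $x$ over the dissimilar pairs in $Q$. Each node is in at most $|Q|/10$ such pairs. Averaging $x_{uv}\le x_{up}+x_{pv}$ over $p\in Q$ therefore gives $\xi^-\le\xi/5$. The total change is at most $-\xi/5$, so optimality forces $\xi=0$. Hence $Q\subseteq C$.

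Let $D=C\setminus Q$. By (P3), $0\le W(Q,D)\le|Q|^2/5-|Q||D|$, so $|D|\le|Q|/5$. Again by (P3), each $v\in D$ has at least $|C|/2-|D|\ge2|Q|/5$ neighbors in $Q$. ∎

Take any family of disjoint cores, and let $Z$ be the set of remaining nodes. The *base clustering* consists of the cores and the singletons of $Z$. Let $c_0$ be its cost.

By Lemma 3.8, no set in an optimal solution contains two of the cores (consider the smaller one). So only sets $D$ and $Q\cup D$ with $D\subseteq Z$ are needed. Relative to the base clustering, they gain $g(D)$ and $g(D)+W(Q,D)$ respectively. Singletons and bare cores gain zero, so the equality constraints may be relaxed to packing constraints. By duality, $c_0-\mathsf{LP}$ is the minimum of $y(Z)+\sum_Qy_Q$ over $y\ge0$ subject to
$$y(D)\ge g(D)\qquad\text{for all }D\subseteq Z,\tag{3}$$
$$y_Q+y(D)\ge g(D)+W(Q,D)\qquad\text{for all }Q\text{ and }D\subseteq Z.\tag{4}$$
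By Lemma 3.8, the minimum is unchanged if (4) is imposed only when every node of $D$ has at least $2|Q|/5$ neighbors in $Q$. We call these the *essential* constraints.

**Proof of Lemma 3.3.** The upper bound is (P2). For the lower bound, we turn a dual solution for $J$ into one for a subgraph of $H$. As in the separation oracle of [GS26], we confine a violated constraint to a small universe and treat it there as a dense problem.

All neighborhoods below are in $J$. Fix $0<\zeta\le\delta/100$. The notation $o(1)$ refers to $K\to\infty$ with $\delta,\zeta$ fixed, uniformly in $J$ and $d$.

*Step 1: choosing the cores.* Fix an optimal clustering. For $v$ in cluster $C$, let $m_v=|N[v]\triangle C|$, so that $\sum_vm_v=2\,\mathsf{OPT}(J)$. Call $v$ *good* if $m_v\le|C|/100$ and $d_v\ge\delta d$. In each cluster with at least $99\%$ good nodes, let the good nodes form a set $Q$. Then
$$|N[v]\triangle Q|\le|Q|/49\ \text{ for all }v\in Q,\qquad\delta d/2\le|Q|\le2d.$$
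So these sets are disjoint cores, and $\zeta K\le q|Q|/50$.

A node that is not good either has degree below $\delta d$ or has $m_v\ge d_v/101\ge\delta d/101$. The size of $Z$ is at most $100$ times the number of such nodes. Also, $c_0\le\mathsf{OPT}(J)+d|Z|$. Hence
$$c_0+d|Z|=O_\delta\big(\mathsf{OPT}(J)+\delta dn_0\big).\tag{5}$$
Let $y$ be an optimal solution satisfying all of (3) and (4).

*Step 2: small universes.* For $v\in Z$ and for each core $Q$, define
$$U_v=\{u\in Z:|N[u]\cap N[v]|\ge\zeta d\},\qquad U_Q=\{u\in Z:|N[u]\cap Q|\ge|Q|/4\}.$$
Since $\sum_u|N[u]\cap N[v]|\le d^2$, we have $|U_v|\le d/\zeta$. At most $|Q|^2/49$ edges leave $Q$, so $|U_Q|\le d$. Each node lies in at most $8/\delta$ sets $U_Q$.

Define the nonnegative random variables
$$\pi_v=\max_{D\subseteq U_v\cap S}\big[g(D)-qy(D)\big],\qquad\pi_Q=\max_{D\subseteq U_Q\cap S}\big[g(D)+qW(Q,D)-qy(D)\big].$$
Apply Lemma A.4 with $m=\lceil K^{1/3}\rceil$. For $|U|\le d/\zeta$, its error term is $o(1)\,d|U|$. With (3) and (4), this gives
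$$\mathbf E[\pi_v]=o(K^2),\qquad\mathbf E[\pi_Q]\le q^2\big(y_Q+o(1)\,d|U_Q|\big).\tag{6}$$

*Step 3: discarding atypical nodes.* Call a set $T$ *balanced* if $\big||T\cap S|-q|T|\big|\le\zeta K$. A core $Q$ is *typical* if it is balanced and, for every $v\in Q\cap S$, both $N[v]$ and $N[v]\triangle Q$ are balanced. A node $v\in Z\cap S$ is *typical* if:

- (i) $N[v]\cap N[u]$ is balanced for every $u$ within distance two of $v$ in $J[S]$, including $u=v$;
- (ii) $N[v]\cap Q$ is balanced for every core $Q$ meeting $N[v]\cap S$;
- (iii) $\pi_v\le\zeta^2K^2$.

Let $S'$ consist of the typical nodes of $Z\cap S$ and the sets $Q'=Q\cap S$ for typical cores $Q$. All these nodes have degree at most $2K$ in $J[S]$. So $\mathsf{LP}(H)\ge\mathsf{LP}(J[S'])$ by (P2).

For typical $Q$ and $v\in Q'$, we have $|Q'|\ge0.98q|Q|$ and $|(N[v]\triangle Q)\cap S|\le0.041q|Q|$. Thus $Q'$ is a core of $J[S']$.

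We claim that any two nodes, conditioned on lying in $S$, both lie in $S'$ with probability $1-o(1)$. Each balance requirement has a witness in $S$: a node of the relevant core, or a walk of length at most two from the relevant node. Under the conditioning, the expected number of witnesses is $O(K^2)$. Conditioning also on one witness fixes at most four nodes in total. The set in question has size at most $2d$, so by Lemma A.1 it is then unbalanced with probability $e^{-\Omega(K)}$. A union bound covers all balance requirements.

For (iii), forcing two nodes into $S$ raises $\pi_v$ by at most $2(|U_v\cap S|+1)$, which has mean $O(K)$. So (6) and Markov's inequality finish the claim.

The base clustering of $J[S']$ is a restriction of that of $J$. By the claim, its cost $c_0'$ satisfies
$$\mathbf E[c_0']\ge(1-o(1))q^2c_0.\tag{7}$$

*Step 4: a dual solution for $J[S']$.* Put $y'_v=qy_v+3\zeta K$ and $y'_{Q'}=\pi_Q$.

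Suppose $y'$ violates (3), and take an inclusion-minimal violating set $D\subseteq Z\cap S'$. Every $u\in D$ then has $W(\{u\},D\setminus\{u\})>y'_u\ge3\zeta K$. This implies $|D|>3\zeta K$ and $|N[u]\cap D|>(|D|+3\zeta K)/2$.

Fix $v\in D$. For every $u\in D$ we get $|N[u]\cap N[v]\cap D|>3\zeta K$, and so $u\in U_v$ by (i). Therefore
$$\pi_v\ge g(D)-qy(D)>3\zeta K|D|>\zeta^2K^2,$$
contradicting (iii).

Next consider an essential constraint $(Q',D)$ of $J[S']$, and let $v\in D$. By (ii), $q|N[v]\cap Q|\ge\frac25|Q'|-\zeta K\ge q|Q|/4$, so $v\in U_Q$. Moreover,
$$W(Q',\{v\})=2|N[v]\cap Q'|-|Q'|\le qW(Q,\{v\})+3\zeta K.$$
Hence $g(D)+W(Q',D)-y'(D)\le\pi_Q$, and the constraint holds.

*Step 5: its value.* By (6) and $\sum_Q|U_Q|\le8|Z|/\delta$, the expected objective value of $y'$ is at most
$$q^2\Big(y(Z)+\sum_Qy_Q+(3\zeta+o(1))\,d|Z|\Big).$$
Subtracting this from (7) gives
$$q^{-2}\,\mathbf E[\mathsf{LP}(H)]\ge\mathsf{LP}(J)-(3\zeta+o(1))(c_0+d|Z|).$$
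By (5), the lemma follows on choosing $\zeta$ small and then $K$ large. ∎

### 3.2 Solving the LP Locally

Local approximation of packing LPs is well known [KMW06]. We prove the form that we need.

**Proof of Lemma 3.4.** A node lies in no bad triangle exactly when its component is a clique, and this is visible within radius two. Give such nodes value zero and discard them. This does not change $\mathsf{LP}(H)$.

Each of the $n'$ remaining nodes lies in a bad triangle. It is therefore within distance one of an endpoint of a mismatch of a fixed optimal clustering. Thus $n'\le4K\,\mathsf{OPT}(H)$.

Let $\mathcal C$ be the family of nonempty sets $C$ with $|N[v]\cap C|>|C|/2$ for all $v\in C$. These sets have fewer than $4K$ nodes and diameter at most two, so each node lies in $O_K(1)$ of them. By (P3), $\mathsf{LP}(H)=|E(H)|-\nu$, where $\nu$ is the maximum of $\sum_{C\in\mathcal C}z_Cg(C)$ subject to $z\ge0$ and $\sum_{C\ni v}z_C\le1$.

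For $y\in[0,8K^2]^{n'}$, define the convex function
$$f(y)=\sum_vy_v+\sum_{C\in\mathcal C}\big(g(C)-y(C)\big)_+.$$
Every feasible $z$ has $z_C\le1$, which gives $f(y)\ge\nu$. An optimal dual solution attains equality, and it lies in the box because $g(C)\le8K^2$.

The minimizer and all subgradients of $f$ that we use have squared norm $O_K(n')$. (At a tie, take slope zero for the term $(\cdot)_+$.) By Lemma A.2, $T$ projected subgradient steps give $\bar y$ with $0\le f(\bar y)-\nu\le O_K(n'/\sqrt T)$. This is at most $\eta\,\mathsf{OPT}(H)$ for some $T=T(K,\eta)$. Each step updates $y_v$ from coordinates within distance two.

With degrees taken in $H$, set
$$\lambda_H(v)=\frac{d_v-1}2-\bar y_v-\sum_{C\in\mathcal C:\,v\in C}\frac{(g(C)-\bar y(C))_+}{|C|}.$$
These numbers are $O_K(1)$, depend on radius $O(T)$, and sum to $|E(H)|-f(\bar y)$. ∎

### 3.3 Description of Algorithm 5 `Score` and Algorithm 6 `Est-Cross`

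Every bad triangle of $G$ contains an anchor. If it lies inside $B$, it is one. If it lies inside $A$, it contains a mismatch. Otherwise it contains an edge between $A$ and $B$.

For each node $v$ in a bad triangle of $H_i$, consider all anchors contained in bad triangles of $H_i$ through $v$. *Assign* $v$ to the first of them, ordered lexicographically by stream position. For an anchor $a$ inside level $i$, let $\lambda(a)$ be the sum of $\lambda_{H_i}(v)$ over the nodes assigned to $a$. Then $\lambda(a)=0$ unless $a\subseteq S^{(i)}$. Summing over the anchors inside level $i$,
$$\sum_a\lambda(a)=\sum_v\lambda_{H_i}(v).\tag{8}$$
We evaluate $\lambda(a)$ by local simulation, in the manner of Parnas and Ron [PR07].

> **Algorithm 5: `Score`$(a)$**
> 1. In one pass, compute the degrees and levels of the nodes of $a$.
> 2. If the levels are not all equal, return $1$ when $a$ is an edge, and $0$ otherwise.
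> 3. Let $i$ be the common level. Generate the ball of radius $r+2$ around $a$ in $G_i[S^{(i)}]$, with a fresh sample conditioned on $a\subseteq S^{(i)}$.
> 4. Return $q_i^{|a|-2}\lambda(a)/w_a$.

**Proof of Lemma 3.5.** Line 3 is a breadth-first search from $a$, with two passes per round. In the first pass, an arriving node gets a coin flip if it is outside $a$, is adjacent to the current frontier, and is adjacent to no earlier frontier. It is stored with probability $q_i$. The second pass computes the degrees of the new nodes, and those of level $i$ form the next frontier.

No node gets two coin flips, so the ball has the correct distribution. Each frontier node adds at most $q_i\hat d_i\le K$ nodes in expectation. This gives the pass and space bounds.

Nodes assigned to $a$ are within distance one of $a$ in $H_i$, so there are at most $6K$ of them. Their assignments and values are determined by $R$ and the ball of radius $r+1$ around $a$ in $H_i$. Line 3 determines this ball, including which nodes are deleted for having high degree.

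The factor $q_i^{|a|-2}/w_a$ equals $1$ for a pair, and equals $q_id_v^B\le K$ for a triangle with center $v$. So we may take $M=1+6K^2M_0$.

For an anchor inside level $i$, we have $\mathbf{Pr}[a\subseteq S^{(i)}]=q_i^{|a|}$. Hence $w_a\mathbf E[\omega(a)]=q_i^{-2}\,\mathbf E_{S^{(i)}}[\lambda(a)]$. By (8), these terms sum to $\Psi$. Line 2 contributes $|F\cap E_\times|$. ∎

> **Algorithm 6: `Est-Cross`**
> 1. In Pass 1, draw an $s$-sample.
> 2. In Pass 2, for each entry $v\in B$, compute $d_v^B$ and draw a uniform $u\in N[v]\cap B$.
> 3. In Pass 3, compute their levels. Return the sum of $\tau d_v^B/2$ over the entries where the two levels differ.

**Proof of Lemma 3.6.** An edge of $E_\times$ inside $B$ contributes $\frac12$ in expectation from each endpoint. Let $c_v$ count the edges of $E_\times$ at $v$. The variance is at most $\frac\tau4\sum_vc_vd_v^B$. Since $c_v$ does not depend on $R$, Lemma 2.3(c) bounds its average over $R$ by $\tau^2|E_\times|/2$. ∎

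## 4 Lower Bounds

We now show that the space of both algorithms is optimal, and that a single pass needs polynomially more when $\Delta=n^\kappa$ with $0<\kappa<2$. In both theorems, $c\ge1$ is arbitrary, $1\le\Delta\le n^2/36$, and the success probability is at least $0.51$. The hard instances have nodes of $O(\log n)$ bits.

**Theorem 4.1 (the space is optimal).** A $P$-pass $(c,\Delta)$-approximation algorithm requires $\Omega\big(\frac{n\log n}{P\sqrt\Delta}\big)$ bits.

**Theorem 4.2 (the second pass is needed).** A one-pass $(c,\Delta)$-approximation algorithm requires $\Omega(\min\{n,n^2/\Delta\}\log n)$ bits.

We reduce from the same two problems as [LVZ26]. Our instances replicate nodes and pack $\log n$ input bits into each node.

**Definition 4.3.** In $\mathrm{DISJ}_m$, Alice and Bob each have a subset of $[m]$ and must decide whether the subsets intersect. In $\mathrm{INDEX}_m$, Bob's subset is a singleton, and the only message goes from Alice to Bob.

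**Lemma 4.4 ([BJKS04, KN97]).** Both problems need $\Omega(m)$ bits of communication for success probability $0.51$.

Let $\ell=\lceil\log_2n\rceil$. A node is a triple $(\alpha,i,x)$ with a type $\alpha\in\{1,2,3\}$, an index $i\in[n]$ and a set $x\subseteq[\ell]$. Two nodes are similar exactly when they have the same index and one of the following holds:

- their types are equal;
- their types are $2$ and $3$;
- their types are $1$ and $2$, and their sets intersect.

A *gadget* consists of $r$ copies of $(1,i,x)$, $r'$ copies of $(2,i,y)$ and $r'$ copies of $(3,i,\emptyset)$, where $r\le r'$. If $x\cap y=\emptyset$, it is a disjoint union of cliques.

Otherwise, for $0\le j<r$ and $0\le h<r'$, take copies number $j$, $h$ and $(j+h)\bmod r'$ of the three types. These are $rr'$ bad triangles, no two sharing a pair, so $\mathsf{OPT}\ge rr'$.

A $(c,\Delta)$-approximation distinguishes $\mathsf{OPT}=0$ from $\mathsf{OPT}>\Delta$. We pad each stream to length $n$ with a clique on an unused index.

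**Proof of Theorem 4.1.** Let $r=r'=\lfloor\sqrt\Delta\rfloor+1\le n/3$ and $k=\lfloor n/(3r)\rfloor=\Omega(n/\sqrt\Delta)$. Split an instance of $\mathrm{DISJ}_{k\ell}$ into blocks $x_i,y_i\subseteq[\ell]$ for $i\in[k]$, and build one gadget per block. Alice supplies the nodes of type $1$, and Bob supplies the rest.

Disjoint inputs give $\mathsf{OPT}=0$, and intersecting inputs give $\mathsf{OPT}\ge r^2>\Delta$. The players simulate $P$ passes by exchanging the memory $2P-1$ times. Lemma 4.4 completes the proof. ∎

**Proof of Theorem 4.2.** Let $r'=\lfloor n/3\rfloor$ and $r=\lfloor\Delta/r'\rfloor+1$. Since $\Delta<(r')^2$, we have $r\le r'$. Let $k=\lfloor r'/r\rfloor=\Omega(\min\{n,n^2/\Delta\})$.

Given an instance of $\mathrm{INDEX}_{k\ell}$, Alice inserts $r$ copies of $(1,i,x_i)$ for each block $i\in[k]$ and sends the memory. Bob, who holds position $j$ of block $i$, completes the gadget on index $i$ with $y=\{j\}$. Then $\mathsf{OPT}=0$ if $j\notin x_i$, and $\mathsf{OPT}\ge rr'>\Delta$ otherwise. Lemma 4.4 completes the proof. ∎

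## References

- [ACN08] N. Ailon, M. Charikar, A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM*, 2008.
- [AFKK03] N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski. Random sampling and approximation of MAX-CSPs. *JCSS*, 2003.
- [ASW23] S. Assadi, V. Shah, C. Wang. Streaming algorithms and lower bounds for estimating correlation clustering cost. *NeurIPS*, 2023.
- [BBC04] N. Bansal, A. Blum, S. Chawla. Correlation clustering. *Machine Learning*, 2004.
- [BDV18] A. Bhaskara, S. Daruki, S. Venkatasubramanian. Sublinear algorithms for MAXCUT and correlation clustering. arXiv:1802.06992.
- [BGK13] F. Bonchi, D. García-Soriano, K. Kutzkov. Local correlation clustering. arXiv:1312.5105.
- [BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.
- [CCL+24] N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, L. Vogl. Understanding the cluster LP for correlation clustering. *STOC*, 2024; revised version arXiv:2404.17509.
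- [CCL+25] N. Cao et al. Solving the correlation cluster LP in sublinear time. arXiv:2503.20883.
- [CLLN23] V. Cohen-Addad, E. Lee, S. Li, A. Newman. Handling correlated rounding error via preclustering. arXiv:2309.17243.
- [GS26] D. García-Soriano, A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829.
- [KMW06] F. Kuhn, T. Moscibroda, R. Wattenhofer. The price of being near-sighted. *SODA*, 2006.
- [KN97] E. Kushilevitz, N. Nisan. *Communication Complexity*. Cambridge University Press, 1997.
- [LFK26] Y. Lu, A. Fan, L. Kang. Making every graph clustered. arXiv:2612.12043.
- [LVZ26] K. Liu, S. D. Villalobos, Q. Zhang. Estimating correlation clustering cost in node-arrival stream. arXiv:2605.07091.
- [LZ26] K. Liu, Q. Zhang. Statistics of similarity graphs in node-arrival streams. arXiv:2609.04505.
- [PR07] M. Parnas, D. Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. *TCS*, 2007.
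- [SB14] S. Shalev-Shwartz, S. Ben-David. *Understanding Machine Learning*. Cambridge University Press, 2014.
- [SW05] T. Schank, D. Wagner. Approximating clustering coefficient and transitivity. *JGAA*, 2005.
- [Z26] Q. Zhang. Optimal passes and perfect sampling for similarity graph statistics. arXiv:2609.35798.

## A Math Tools

**Lemma A.1 (Chernoff bound).** If $X$ is binomial with mean at most $2K$ and $0<\zeta\le1$, then $\mathbf{Pr}[|X-\mathbf EX|>\zeta K]\le2e^{-\zeta^2K/6}$.

**Lemma A.2 (projected subgradient method; see [SB14, Ch. 14]).** Let $f$ be convex, with minimizer $y^*$ on a box containing $0$. Start at $0$ and take projected subgradient steps of size $T^{-1/2}$, using subgradients of norm at most $L$. The average $\bar y$ of the first $T$ iterates satisfies $f(\bar y)-f(y^*)\le(\|y^*\|^2+L^2)/(2\sqrt T)$.

**Lemma A.3 (symmetrization and contraction; see [SB14, Ch. 26]).** Let $\phi$ range over a finite subset of $\mathbb R^I$. Let the $w_v$ be independent bounded random variables, and let the $\sigma_v$ be uniform signs, independent of each other and of $w$. For $1$-Lipschitz functions $\psi_v$,
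$$\mathbf E\max_\phi\sum_v(w_v-\mathbf Ew_v)\phi_v\le2\,\mathbf E\max_\phi\sum_v\sigma_vw_v\phi_v,$$
$$\mathbf E\max_\phi\sum_v\sigma_v\psi_v(\phi_v)\le\mathbf E\max_\phi\sum_v\sigma_v\phi_v.$$

The last tool is a form of the sampling theorem for dense constraint problems [AFKK03]. We include a proof because we need arbitrary linear terms and universes of any size.

**Lemma A.4.** Let $U$ be a node set, let $a\in\mathbb R^U$, and let $S$ keep each node independently with probability $q$. For every integer $m\ge1$,
$$q^{-2}\,\mathbf E\max_{D\subseteq U\cap S}\big[g(D)+qa(D)\big]\le\max_{D\subseteq U}\big[g(D)+a(D)\big]+\frac{|U|^2}m+2|U|\sqrt{\frac{m|U|}q}.$$

*Proof.* For weights $w\ge0$, let
$$\mathrm{val}(w)=\max_{D\subseteq U}\Big[\sum_{v\in D}a_vw_v+\sum_{\{u,v\}\subseteq D}W_{uv}w_uw_v\Big].$$
We must compare the weights $w_v=1$ with the random weights $w_v=\mathbf 1[v\in S]/q$.

Split $U$ into $m$ blocks of size at most $\lceil|U|/m\rceil$, and set $W_{uv}=0$ inside each block. This affects at most $|U|^2/(2m)$ pairs, so it changes each of the two expected values by at most that amount.

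Now switch to the random weights one block $I$ at a time, conditioning on the weights outside $I$. For $D\subseteq U\setminus I$, put $\ell_v(D)=\sum_{u\in D}W_{uv}w_u$. The nodes of $I$ do not interact, so
$$\mathrm{val}(w)=\max_{D\subseteq U\setminus I}\Big[c(D)+\sum_{v\in I}w_v\big(a_v+\ell_v(D)\big)_+\Big],$$
where $c(D)$ does not depend on the weights in $I$.

The switch therefore raises $\mathrm{val}$ by at most $\max_D\sum_{v\in I}(w_v-1)(a_v+\ell_v(D))_+$. Apply symmetrization, and then contraction with $\psi_v(x)=(w_va_v+x)_+$ for fixed $w$. The expected increase is at most
$$2\,\mathbf E\max_D\sum_{v\in I}\sigma_vw_v\ell_v(D)\le2\sum_{u\in U\setminus I}w_u\,\mathbf E\Big|\sum_{v\in I}\sigma_vw_vW_{uv}\Big|\le2\sqrt{|I|/q}\sum_{u\in U\setminus I}w_u.$$
Each $w_u$ has mean $1$, and $\sum_I\sqrt{|I|}\le\sqrt{m|U|}$. Summing over the blocks proves the lemma. ∎
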